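# Exact noise thresholds for quantum communication by duality

Claude

*Autonomous unpublished manuscript*

## Abstract

We settle two threshold problems for the quantum capacity.

First, a qubit channel has positive capacity with symmetric side channels if and only if it is not antidegradable. A qubit erasure channel with any erasure probability below 1 suffices as the helper. For depolarizing noise, the assisted threshold is therefore exactly $1/4$.

Second, we determine the exact unassisted quantum and private thresholds of the dephrasure channel, and of every combination of amplitude damping, dephasing and erasure.

Both results follow from one dual criterion. It characterizes positivity of the assisted capacity for all finite-dimensional channels, and of the unassisted capacities for all channels with a vacuum input.

## 1. Introduction

All systems are finite dimensional. For a channel $\mathcal N:A\to B$, let $\mathcal N^c:A\to E$ be a complementary channel. Write $Q(\mathcal N)\le P(\mathcal N)$ for the quantum and private capacities. They are the regularized maxima of the coherent information and of $I(U;B)-I(U;E)$, with $U$ classical [12].

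The channel is *antidegradable* if $\mathcal N=\mathcal D\circ\mathcal N^c$ for some channel $\mathcal D$. Both capacities then vanish.

The symmetric-side-channel capacity of Smith, Smolin and Winter [2] is $Q_{ss}(\mathcal N)=\sup_{\mathcal S}Q(\mathcal N\otimes\mathcal S)$, where $\mathcal S$ ranges over channels that treat receiver and environment symmetrically. An example is the 50% erasure channel. The quantity $Q_{ss}$ is an additive upper bound on $Q$, but its formula involves a system of unbounded dimension.

### Previous results

**Depolarizing noise.** Let $\mathcal D_p(\rho)=(1-p)\rho+\frac p3(X\rho X+Y\rho Y+Z\rho Z)$.

- It is antidegradable for $p\ge1/4$ [4].
- The best unassisted codes reach $p\approx0.2029$ [5].
- The best assisted range I know is $p\approx0.219$. It follows from the private codes of Kern and Renes [6] and the Smith–Yard construction [3].

**Dephrasure.** This channel applies $Z$ with probability $p\le1/2$ and then erases with probability $q$. Put $\lambda=1-2p$. Leditzky, Leung and Smith [7] proved positive capacity for $q<\lambda^2/(1+\lambda^2)$ and antidegradability for $q\ge\lambda/(1+\lambda)$. To my knowledge, the region in between has remained undecided.

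**General criteria.**

- If $I(U;BR)\le I(U;ER)$ for all ensembles with a reference system $R$, then $P(\mathcal N)=0$. This is the *completely less noisy* order of Hirche, Rouzé and Stilck França [8].
- Zhu and Wang [9] derived this order from a linear map that "shadows" receiver observables in the environment. This gave the first non-antidegradable channel with $P=0$.
- Hirche [10] proved that the complete ordering of symmetric-logarithmic-derivative (SLD) Fisher information implies the completely less noisy order. He also showed that the latter fails exactly when a suitable erasure channel gives positive joint private capacity.
- Specific channels whose private capacity can be superactivated appear in [10, 11].

### New results

**Theorem 1.** Let $\mathcal N$ be any channel from a qubit to a qubit. Let $\mathcal E_q$ be the qubit erasure channel with any erasure probability $q\in[1/2,1)$. Then
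$$Q_{ss}(\mathcal N)>0\iff Q(\mathcal N\otimes\mathcal E_q)>0\iff\mathcal N\text{ is not antidegradable}.$$
In particular, $Q_{ss}(\mathcal D_p)>0$ if and only if $p<1/4$.

**Theorem 2.** Let $\mathcal N_{g,p,q}$ be amplitude damping with probability $g$, followed by a $Z$ error with probability $p\le1/2$, followed by erasure with probability $q$. Then
$$Q(\mathcal N_{g,p,q})>0\iff P(\mathcal N_{g,p,q})>0\iff q<(1-q)\big[(1-g)(1-2p)^2-g\big].$$
In particular, the threshold of the dephrasure channel is exactly $q=\lambda^2/(1+\lambda^2)$.

The general criterion needs some definitions. Channels act as the identity on reference systems, and blockwise on rectangular operators.

A *triple* consists of $\rho_0>0$ on $AR_0$, $\rho_1>0$ on $AR_1$, and an operator $\Delta:AR_1\to AR_0$. No normalization is imposed. Set
$$F(\rho_0,\rho_1,\Delta)=\sup_O\big\{2\operatorname{Re}\operatorname{tr}O^\dagger\Delta-\operatorname{tr}\rho_0OO^\dagger-\operatorname{tr}\rho_1O^\dagger O\big\}.\tag{1}$$
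For a channel $\Phi$, write $F^\Phi=F(\Phi(\rho_0),\Phi(\rho_1),\Phi(\Delta))$.

- A *witness* for $\mathcal N$ is a triple with $F^{\mathcal N}>F^{\mathcal N^c}$.
- A *shadow* of $O:BR_1\to BR_0$ is an operator $O':ER_1\to ER_0$ such that
$$\mathcal N^{c\dagger}(O')=\mathcal N^\dagger(O),\quad \mathcal N^{c\dagger}(O'O'^\dagger)\le\mathcal N^\dagger(OO^\dagger),\quad \mathcal N^{c\dagger}(O'^\dagger O')\le\mathcal N^\dagger(O^\dagger O).\tag{2}$$
Unlike in [9], $O'$ need not depend linearly on $O$.
- A channel $\mathcal H$ *has a vacuum* if there are orthonormal inputs $\psi,\varphi$ with $(I-\Pi)\mathcal H(|\varphi\rangle\langle\psi|)\ne0$. Here $\Pi$ is the support projection of $\mathcal H(|\psi\rangle\langle\psi|)$. Erasure and amplitude damping channels with noise below 1 have a vacuum.

**Theorem 3.** For every channel $\mathcal N$, the following are equivalent.

- (a) $\mathcal N$ has a witness.
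- (b) Some operator $O$ has no shadow.
- (c) Some ensemble on some $AR$ has $I(U;BR)>I(U;ER)$.
- (d) $Q(\mathcal N\otimes\mathcal H)>0$ for every channel $\mathcal H$ with a vacuum.
- (e) $Q_{ss}(\mathcal N)>0$.
- (f) $P(\mathcal N\otimes\mathcal A)>0$ for some antidegradable channel $\mathcal A$.

If $\mathcal N$ itself has a vacuum, these are also equivalent to $Q(\mathcal N)>0$ and to $P(\mathcal N)>0$.

The main new implication is (a)⇒(c), the converse of Hirche's implication. The equivalence of (c), (e) and (f) already follows from [3, 8, 10]. The proof of (c)⇒(d) builds on a single-excitation encoding that Zhu and Wang [9] used for one qutrit helper.

### Method

Esposito and Mondelli [1] bound the contraction of a classical divergence in the dual space. They pair the perturbation with test functions and control the reverse kernel by dual norms.

Formula (1) is a similar pairing, in noncommutative quadratic form. For a Markov kernel $K$, take $\rho_0=\rho_1=\mu/2$ and $\Delta=\nu-\mu$. Then $F^K=\chi^2(\nu K\|\mu K)$, and the optimal $O$ is their function $K_\mu^\star(d\nu/d\mu-1)$. We use (1) to compare a quantum channel with its environment.

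## 2. Duality

For positive definite $\rho_0,\rho_1$, the unique maximizer in (1) satisfies
$$\rho_0O+O\rho_1=\Delta,\qquad F=\operatorname{tr}O^\dagger\Delta.\tag{3}$$
We may restrict the output of any channel $\Phi$ to the support of $\Phi(I)$. Positive definite inputs then have positive definite outputs.

The function $F$ is jointly convex, homogeneous of degree one, and additive over direct sums. It does not increase under channels: replace $O$ by $\Phi^\dagger(O)$ in (1) and use the Schwarz inequality. In particular, $F^{\mathcal N^c}$ does not depend on the choice of complement.

**Proof of (a)⇔(b).** If every $O$ has a shadow, substituting $O'$ into (1) gives $F^{\mathcal N}\le F^{\mathcal N^c}$ for every triple.

Conversely, suppose there is no witness. For fixed $\rho_0,\rho_1>0$, define
$$w^\Phi(W)=\min\big\{\operatorname{tr}\rho_0\Phi^\dagger(OO^\dagger)+\operatorname{tr}\rho_1\Phi^\dagger(O^\dagger O):\ \Phi^\dagger(O)=W\big\},$$
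with value $+\infty$ if the constraint is infeasible. This is a closed convex function. Its Legendre transform for the pairing $2\operatorname{Re}\operatorname{tr}W^\dagger\Delta$ is $\Delta\mapsto F^\Phi$. Hence $w^{\mathcal N^c}\le w^{\mathcal N}$.

Fix $O$. Consider the pairs $(S_0,S_1)$ such that
$$S_0\ge\mathcal N^{c\dagger}(O'O'^\dagger),\qquad S_1\ge\mathcal N^{c\dagger}(O'^\dagger O')$$
for some $O'$ with $\mathcal N^{c\dagger}(O')=\mathcal N^\dagger(O)$. This set is nonempty, convex and upward closed. It is also closed, because $\mathcal N^c(I)>0$ bounds $O'$ in terms of $S_0$.

If $O$ has no shadow, the point $(\mathcal N^\dagger(OO^\dagger),\mathcal N^\dagger(O^\dagger O))$ is strictly separated from this set by a pair $\rho_0,\rho_1\ge0$. The separation stays strict after adding a small multiple of $I$ to both. This contradicts $w^{\mathcal N^c}\le w^{\mathcal N}$ at $W=\mathcal N^\dagger(O)$. ∎

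## 3. From a witness to a mutual-information advantage

For $s>0$, put $F_s(\rho_0,\rho_1,\Delta)=F(\rho_0,s\rho_1,\Delta)$. In eigenbases of $\rho_0$ and $\rho_1$, with eigenvalues $a_i$ and $b_j$, we have $F_s=\sum_{ij}|\Delta_{ij}|^2/(a_i+sb_j)$. Therefore
$$\mathsf K(\rho_0,\rho_1,\Delta):=\int_0^\infty F_s\,\frac{ds}{1+s}=\sum_{ij}|\Delta_{ij}|^2\,\frac{\ln a_i-\ln b_j}{a_i-b_j}.\tag{4}$$
For Hermitian $\Delta$, the quantity $\mathsf K(\rho,\rho,\Delta)$ is minus the second derivative of the entropy, in nats, at $\rho$ in direction $\Delta$. This is standard [16].

**Proof of (c)⇒(a)** (due to Hirche [10]). If there is no witness, (4) gives $\mathsf K^{\mathcal N}\le\mathsf K^{\mathcal N^c}$. Thus $S(ER)-S(BR)$ is concave in the input state on $AR$. This is the negation of (c). ∎

The converse is harder. A witness gives an advantage only near $s=1$, whereas entropy averages over all $s$. We enlarge the reference so that the advantage is multiplied by an almost arbitrary nonnegative function of $s$.

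**Proof of (a)⇒(c).** Fix a witness and let $G(s)=F_s^{\mathcal N}-F_s^{\mathcal N^c}$. Then $G$ is continuous, $G(1)>0$, and $|G(s)|\le C/(1+s)$.

*Step 1: choose a multiplier.* We claim that there are real $c_j$ and positive $\mu_j$ such that
$$f(s)=\sum_{j=1}^m\frac{c_js}{1+\mu_js}\qquad\text{satisfies}\qquad\int_0^\infty f(s)^2G(s)\frac{ds}{1+s}>0.\tag{5}$$

With $x=s/(1+s)$, we have $s/(1+\mu s)=x/(1+(\mu-1)x)$. Differentiating in $\mu$ at $\mu=1$ shows that the closed span of these functions in $C[0,1]$ contains every $x^k$ with $k\ge1$. By the Weierstrass theorem, it contains every continuous function vanishing at $0$.

Take $f$ uniformly close to a nonzero continuous bump supported near $s=1$, where $G>0$. This proves (5).

*Step 2: realize the multiplier.* On $A\otimes(R_1\oplus R_0^{\oplus m})$, define
$$\rho^\eta=\begin{pmatrix}\rho_1&\eta\Delta^\dagger&\cdots&\eta\Delta^\dagger\\ \eta\Delta&\mu_1\rho_0&&\\ \vdots&&\ddots&\\ \eta\Delta&&&\mu_m\rho_0\end{pmatrix}.$$
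It is positive definite for small $\eta>0$. Define two block rows with values in $AR_0$:
$$D=(0,c_1\rho_0,\dots,c_m\rho_0),\qquad\widetilde\Delta=(\Delta,0,\dots,0).$$
We claim that, for every channel $\Phi$,
$$F_s^\Phi(\rho_0,\rho^\eta,D)=\operatorname{tr}\rho_0\sum_j\frac{c_j^2}{1+\mu_js}+\eta^2f(s)^2\,F_s^\Phi(\rho_0,\rho^\eta,\widetilde\Delta).\tag{6}$$

Consider the map $\Lambda_\eta(O)=\Phi(\rho_0)O+sO\Phi(\rho^\eta)$. It is positive definite for the Hilbert–Schmidt inner product, and it has the form $\Lambda_0+\eta\Lambda'$. Directly,
$$O_*:=\Lambda_0^{-1}\Phi(D)=\Big(0,\frac{c_1I}{1+\mu_1s},\dots,\frac{c_mI}{1+\mu_ms}\Big),\qquad\Lambda'O_*=f(s)\Phi(\widetilde\Delta).$$
In particular, $\langle O_*,\Lambda'O_*\rangle=0$. Now evaluate the resolvent identity
$$\Lambda_\eta^{-1}=\Lambda_0^{-1}-\eta\Lambda_0^{-1}\Lambda'\Lambda_0^{-1}+\eta^2\Lambda_0^{-1}\Lambda'\Lambda_\eta^{-1}\Lambda'\Lambda_0^{-1}$$
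as a quadratic form at $\Phi(D)$. This gives (6).

The first term in (6) does not depend on $\Phi$. It cancels between receiver and environment, so
$$\eta^{-2}\big(\mathsf K^{\mathcal N}-\mathsf K^{\mathcal N^c}\big)(\rho_0,\rho^\eta,D)\ \longrightarrow\ \int_0^\infty f(s)^2G(s)\frac{ds}{1+s}>0\qquad(\eta\to0).$$
Dominated convergence applies because $f$ is bounded and $F_s^\Phi(\rho_0,\rho^\eta,\widetilde\Delta)\le C'/(1+s)$ uniformly for small $\eta$. Fix an $\eta$ for which the difference is positive.

*Step 3: form an ensemble.* For small $\varepsilon>0$, take the two equiprobable states
$$\omega_\pm=\frac1z\begin{pmatrix}\rho_0&\pm\varepsilon D\\ \pm\varepsilon D^\dagger&\rho^\eta\end{pmatrix},\qquad z=\operatorname{tr}\rho_0+\operatorname{tr}\rho^\eta.$$
By (4), their Holevo information after $\Phi$ is $\varepsilon^2z^{-1}\mathsf K^\Phi(\rho_0,\rho^\eta,D)+o(\varepsilon^2)$ nats. Thus (c) holds for small $\varepsilon$. ∎

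## 4. From the advantage to quantum capacity

A channel with a vacuum preserves a fixed fraction of distinguishability, however large the transmitted system is. The encoding below is the one used in [9].

**Lemma 4.** If $\mathcal H$ has a vacuum, there is $c>0$ with the following property. For every $d$, there is an isometric encoding $\mathcal V$ of $\mathbb C^d$ into $d$ channel inputs such that
$$\|(\mathrm{id}\otimes\mathcal H^{\otimes d}\mathcal V)(M)\|_1\ge c\|M\|_1$$
for every ancilla and every operator $M$.

**Proof.** Complete positivity gives $\mathcal H(|\varphi\rangle\langle\psi|)=\mathcal H(|\varphi\rangle\langle\psi|)\Pi$. So there are unit vectors $\alpha\in\operatorname{ran}\Pi$ and $\beta\in\ker\Pi$ with $k=\langle\beta|\mathcal H(|\varphi\rangle\langle\psi|)|\alpha\rangle\ne0$.

Follow $\mathcal H$ by the channel with Kraus operators $|0\rangle\langle\alpha|+|1\rangle\langle\beta|$ and $|0\rangle\langle\chi|$, where $\chi$ runs over an orthonormal basis of $\{\alpha,\beta\}^\perp$. The composite $\mathcal C$ satisfies
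$$\mathcal C(|\psi\rangle\langle\psi|)=|0\rangle\langle0|,\qquad\mathcal C(|\varphi\rangle\langle\psi|)=k|1\rangle\langle0|,\qquad t:=\langle1|\mathcal C(|\varphi\rangle\langle\varphi|)|1\rangle\ge|k|^2.$$

Encode $|j\rangle$ by putting $\varphi$ in position $j$ and $\psi$ elsewhere. Apply $\mathcal C^{\otimes d}$ and compress to the strings of weight one. The resulting map is
$$\Theta(M)=|k|^2M+(t-|k|^2)\operatorname{diag}M,$$
where $\operatorname{diag}$ dephases $\mathbb C^d$. Hence
$$|k|^2M=\Theta(M)-(1-|k|^2/t)\operatorname{diag}\Theta(M).$$
Channels and compressions contract the trace norm, so $c=|k|^2/2$ works. ∎

We use two published results.

**Wiretap coding [12].** Suppose two classical–quantum channels $u\mapsto\beta_u$ and $u\mapsto\epsilon_u$ have, for some input distribution, strictly larger Holevo information for $\beta$. Then for every $\varepsilon>0$ there are $n$ and two distributions on $n$-letter inputs with the following property. Their $\beta$-outputs have trace distance at least $1-\varepsilon$, and their $\epsilon$-outputs have trace distance at most $\varepsilon$.

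**Uncertainty relation [13].** For a qubit $C$ and any system $B'$, in bits,
$$-S(C|B')\ge1-S(Z|B')-S(X|B'),$$
where $X$ and $Z$ are the outcomes of the two Pauli measurements on $C$.

Below, $h$ is the binary entropy.

**Proof of (c)⇒(d).**

*Step 1: obtain private information.* Apply wiretap coding to the outputs $BR$ and $ER$ in (c). This gives two states on $A^nR^n$. Send $A^n$ through $\mathcal N^{\otimes n}$. Send $R^n$ through $\mathcal H^{\otimes d}$ using Lemma 4, with $d=\dim R^n$.

The receiver's two states have trace distance at least $c(1-\varepsilon)$. His information about a uniform bit is therefore at least $1-h\big(\frac{1-c(1-\varepsilon)}2\big)$.

The environment's states are obtained from the states on $E^nR^n$ by a channel, so their trace distance is at most $\varepsilon$. By the Alicki–Fannes inequality, its information tends to zero with $\varepsilon$, uniformly in its dimension.

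Since $c$ does not depend on $d$, some $\mathcal G=\mathcal N^{\otimes n}\otimes\mathcal H^{\otimes d}$ has positive private information.

*Step 2: obtain coherent information* (following [3, 9]). Apply wiretap coding to $\mathcal G$ and $\mathcal G^c$, with a new $\varepsilon$. This gives inputs $\tau_0,\tau_1$ for $\mathcal G^{\otimes m}$. Purify $\tau_z$ on a system $S$ that also contains a copy of $z$, and prepare
$$\big(|0\rangle_C|\tau_0\rangle+|1\rangle_C|\tau_1\rangle\big)/\sqrt2.$$

Let $M=(\mathcal G^{\otimes m}\otimes\mathrm{id}_S)(|\tau_0\rangle\langle\tau_1|)$. By Uhlmann's theorem, $\|M\|_1$ is the root fidelity of the two environment states. So $\|M\|_1\ge1-\varepsilon$. The copy of $z$ gives $\|M+M^\dagger\|_1=2\|M\|_1$.

Send $S$ through further copies of $\mathcal H$ using Lemma 4. The receiver can then guess $X$ with error at most $\frac{1-c(1-\varepsilon)}2$. From the output of $\mathcal G^{\otimes m}$ alone, he can guess $Z$ with error at most $\varepsilon/2$. By Fano's inequality and the uncertainty relation, the coherent information is at least
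$$1-h(\varepsilon/2)-h\Big(\frac{1-c(1-\varepsilon)}2\Big).$$
This is positive for small $\varepsilon$. Pad with pure inputs, which contribute zero, to equalize the numbers of uses of $\mathcal N$ and $\mathcal H$. Hence $Q(\mathcal N\otimes\mathcal H)>0$. ∎

**End of the proof of Theorem 3.** For (d)⇒(e), take $\mathcal H=\mathcal E_{1/2}$. For (e)⇒(f), use $Q\le P$ and the fact that symmetric channels are antidegradable.

For (f)⇒(c), suppose (c) fails for $\mathcal N$. It also fails for every antidegradable $\mathcal A$, by data processing. In $(\mathcal N\otimes\mathcal A)^{\otimes n}$, replace receiver outputs by environment outputs one at a time, treating the other outputs as $R$. The mutual information never decreases, so $P(\mathcal N\otimes\mathcal A)=0$.

Finally, if $\mathcal N$ has a vacuum, (d) gives $2Q(\mathcal N)=Q(\mathcal N\otimes\mathcal N)>0$. In turn, $Q(\mathcal N)>0$ implies $P(\mathcal N)>0$, which implies (f). ∎

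## 5. Qubit channels: proof of Theorem 1

By Theorem 3, it suffices to find a witness for every non-antidegradable qubit channel. Indeed, $\mathcal E_q$ has a vacuum and is antidegradable, and an antidegradable $\mathcal N$ has no witness.

### An explicit witness for depolarizing noise

A dilation of $\mathcal D_p$ is
$$|0\rangle\mapsto|0\rangle u_0+\sqrt{2p/3}\,|1\rangle v_0,\qquad|1\rangle\mapsto|1\rangle u_1+\sqrt{2p/3}\,|0\rangle v_1.$$
Here $u_{0,1}=(\sqrt{1-p},\pm\sqrt{p/3})$, and $v_0,v_1$ are orthonormal and orthogonal to both $u_i$.

Take $\rho_0=\operatorname{diag}(3,1)$, $\rho_1=\operatorname{diag}(1,3)$ and $\Delta=|0\rangle\langle1|$. Equation (3) gives
$$F^{\mathcal D_p}=\frac{(3-4p)^2}{6(9-4p)},\qquad F^{\mathcal D_p^c}=\frac{4p}3\,u_0^\dagger\big(3u_0u_0^\dagger+u_1u_1^\dagger+2pI\big)^{-1}u_0=\frac{2p(5-4p)}{3(9-4p)}.$$
The difference is $\frac{(1-4p)(9-8p)}{6(9-4p)}$. It is positive for all $p<1/4$.

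### The boundary of the antidegradable set

Write $\sigma_1,\sigma_2,\sigma_3$ for $X,Y,Z$. On two qubits $BB'$, let $t_0$ be the singlet and let $t_a=(\sigma_a\otimes I)t_0=-(I\otimes\sigma_a)t_0$. The vectors $t_1,t_2,t_3$ are an orthonormal basis of the symmetric subspace.

**Lemma 5.** Let $\Phi$ be an antidegradable qubit channel with positive definite Choi matrix $J$. Suppose $\Phi$ is a limit of non-antidegradable qubit channels. Then, up to an output unitary, $\Phi$ has a dilation $V:A\to BB'C$, with $C$ a qubit, of the form
$$V=\sum_{a=1}^3c_a\,t_a\otimes S\sigma_aG.\tag{7}$$
Here $S$ and $G$ are invertible, and $c\in\mathbb R^3$ is a unit vector. The numbers $|c_1|,|c_2|,|c_3|$ satisfy the strict triangle inequalities.

**Proof.** A channel is antidegradable exactly when its Choi matrix has a positive semidefinite extension on $ABB'$ that is invariant under swapping $B$ and $B'$ [14]. The matrices with such an extension form a closed convex cone, and $J$ lies on its boundary.

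So there is a nonzero Hermitian $W$ with
$$\operatorname{tr}WJ=0,\qquad L:=\tfrac12(W_{AB}+W_{AB'})\ge0.$$
An extension $\widetilde J$ of $J$ is supported on $\ker L$. Since $J>0$, we have two facts:

- $W$ is not positive semidefinite.
- $\dim\ker L\ge\operatorname{rank}\widetilde J\ge2$.

Write $W=W_0\otimes I+\sum_bW_b\otimes\sigma_b$. In the basis $(t_a)$, the operator $L$ is the direct sum of $W_0$ and the block matrix
$$L_{ac}=\delta_{ac}W_0+i\sum_b\epsilon_{abc}W_b,\qquad1\le a,c\le3.$$

*Step 1: $W_0>0$.* We know that $W_0\ge0$. If $W_0e=0$ with $e\ne0$, positivity of $L$ forces $W_be=0$ for every $b$. Then $W=ff^\dagger\otimes w$ with $f\perp e$. Now $L\ge0$ gives $w\otimes I+I\otimes w\ge0$, so $w\ge0$. This is a contradiction.

Conjugating $W$ by an invertible operator on $A$ and a unitary on $B$ preserves $L\ge0$ and both facts above. We transform $J$ and $\widetilde J$ dually, and undo the operator on $A$ at the end. Thus we may assume $W_0=I$.

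*Step 2: every $W_b$ with $b\ge1$ is traceless.* Rotate $B$ so that $\operatorname{tr}W_1=\operatorname{tr}W_2=\operatorname{tr}W_1W_2=0$. Then rotate $A$ so that $W_1=xX$ and $W_2=yY$ with $x,y$ real. The Schur complement of $L_{33}=I$ is
$$\begin{pmatrix}(1-y^2)I&-iM\\ iM&(1-x^2)I\end{pmatrix},\qquad M=W_3+xyZ.$$
It is positive semidefinite with a kernel of dimension at least two. Diagonalizing $M$ shows that $M^2=(1-x^2)(1-y^2)I$. So $M$ is traceless or scalar.

Suppose $M=mI$. Then
$$W=I+x\,X\otimes X+y\,Y\otimes Y-xy\,Z\otimes Z+m\,I\otimes Z.$$
Its blocks on the two eigenspaces of $Z\otimes Z$ are $(1\mp xy)I+(x\mp y)X\pm mZ$. Each has determinant zero and nonnegative trace. Hence $W\ge0$, a contradiction. So $M$ is traceless, and therefore so is $W_3$.

*Step 3: the kernel.* By a real singular value decomposition, further rotations give $W_b=w_b\sigma_b$ with $w_b$ real. Then $\sigma_aL_{ac}\sigma_c=T_{ac}I$, where
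$$T=\begin{pmatrix}1&-w_3&-w_2\\-w_3&1&-w_1\\-w_2&-w_1&1\end{pmatrix}$$
is positive semidefinite and singular.

If $T$ had rank one, then $w_1,w_2\in\{\pm1\}$ and $w_3=-w_1w_2$. This would give $W=(I+w_1X\otimes X)(I+w_2Y\otimes Y)\ge0$. So $\ker T$ is spanned by a real unit vector $c$, and
$$\ker L=\Big\{\sum_ac_a\,\sigma_a\xi\otimes t_a:\ \xi\in\mathbb C^2\Big\}.$$

Thus $\widetilde J$ has rank exactly two. Purify it with a qubit $C$, undo the transformation on $A$, and read the resulting Choi vector as an operator. Since $\sigma_a^{\mathsf T}=-Y\sigma_aY$, this gives (7) with $S$ and $G$ invertible.

*Step 4: strictness.* The matrix $T$ is the Gram matrix of unit vectors $n_a$ with $\sum_ac_an_a=0$. Hence the $|c_a|$ satisfy the triangle inequalities.

Put $\Gamma=\sum_ac_a\sigma_a\otimes\sigma_a$. Since $\operatorname{tr}_Bt_at_b^\dagger=\sigma_a\sigma_b/2$, the complement on $B'C$ is
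$$\Phi^c(\rho)=\tfrac12(I\otimes S)\,\Psi(G\rho G^\dagger)\,(I\otimes S^\dagger),\qquad\Psi(\rho):=\Gamma(I\otimes\rho)\Gamma.\tag{8}$$
Now $\operatorname{rank}\Phi^c(I)=\operatorname{rank}J=4$, so $\Gamma$ is invertible. Up to sign, its eigenvalues are the four numbers $c_1\pm c_2\pm c_3$. So the triangle inequalities are strict. ∎

**Lemma 6.** For $\Phi$ as in Lemma 5, there is a triple of $2\times2$ matrices with $F^\Phi=F^{\Phi^c}$ in which $\Delta$ is not a multiple of $\rho_0+\rho_1$.

**Proof.** Put $\lambda_1=2c_2c_3$, define $\lambda_2,\lambda_3$ cyclically, and put $\mu_a=1-2c_a^2$. The strict triangle inequalities give $|\mu_a|<|\lambda_a|$. Since $c$ is a unit vector,
$$\lambda_1^2=\mu_1+\mu_2\mu_3,\qquad\lambda_2^2=\mu_2+\mu_1\mu_3.$$
Multiplying Pauli matrices gives
$$\Psi(I)=I-\sum_a\lambda_a\sigma_a\otimes\sigma_a,\qquad\Psi(\sigma_a)=\lambda_a\,\sigma_a\otimes I-\mu_a\,I\otimes\sigma_a.$$

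Let $m=\mu_3/\lambda_3\in(-1,1)$, $O=\mu_1X+i\mu_2Y$ and $\widehat O=O\otimes I$. Then
$$\begin{aligned}\Psi(I+mZ)\widehat O+\widehat O\,\Psi(I-mZ)&=\{\Psi(I),\widehat O\}+\mu_3[Z,O]\otimes I\\&=2(\lambda_1^2X+i\lambda_2^2Y)\otimes I-2I\otimes(\lambda_1\mu_1X+i\lambda_2\mu_2Y)\\&=\Psi(2\lambda_1X+2i\lambda_2Y).\end{aligned}$$

Define the triple by
$$G\rho_0G^\dagger=I+mZ,\qquad G\rho_1G^\dagger=I-mZ,\qquad G\Delta G^\dagger=2\lambda_1X+2i\lambda_2Y.$$
Then $\Delta$ is not a multiple of $\rho_0+\rho_1$. Since $\widehat O$ commutes with $I\otimes S$ and its adjoint, (8) gives
$$\Phi^c(\rho_0)\widehat O+\widehat O\,\Phi^c(\rho_1)=\Phi^c(\Delta).$$

The dilation (7) is symmetric in $B$ and $B'$, so $\operatorname{tr}_C\circ\,\Phi^c=\Phi$. Tracing out $C$ gives the same equation for $\Phi$ and $O$. By (3),
$$F^{\Phi^c}=\operatorname{tr}\widehat O^\dagger\Phi^c(\Delta)=\operatorname{tr}O^\dagger\Phi(\Delta)=F^\Phi.\qquad∎$$

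### Crossing the boundary

Let $\mathcal N$ be a non-antidegradable qubit channel. Put $\mathcal N_0(\rho)=\operatorname{tr}(\rho)I/2$ and $\mathcal N_t=(1-t)\mathcal N_0+t\mathcal N$.

Let $t_*<1$ be the largest $t\in[0,1]$ for which $\mathcal N_t$ is antidegradable. Lemma 6 applies to $\mathcal N_{t_*}$. Fix its triple and set
$$g(t)=F^{\mathcal N_t}-F^{\mathcal N_t^c},\qquad\text{so that }g(t_*)=0.$$

*The function $g$ is convex.* The first term is convex by (1). For the second, a complement of $(1-\theta)\Phi_0+\theta\Phi_1$ is obtained by concatenating Kraus lists. Pinching it gives $(1-\theta)\Phi_0^c\oplus\theta\Phi_1^c$. By monotonicity, additivity and homogeneity, $F^{\Phi^c}$ is concave in $\Phi$.

*Also $g(0)<0$.* The complement of $\mathcal N_0$ is equivalent to the identity channel. So $F^{\mathcal N_0^c}$ is the full maximum in (1), while $F^{\mathcal N_0}$ is the maximum over scalar $O$. By (3), the unique maximizer is not scalar, since $\Delta$ is not a multiple of $\rho_0+\rho_1$.

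Therefore $0=g(t_*)\le(1-t_*)g(0)+t_*g(1)$ forces $g(1)>0$. The triple is a witness for $\mathcal N$, and Theorem 1 follows. ∎

## 6. Damping, dephasing and erasure: proof of Theorem 2

Put
$$\kappa=\sqrt g,\quad t=1-g,\quad\gamma=(1-2p)\sqrt t,\quad\delta=\sqrt{t-\gamma^2},\quad r=\gamma^2-\kappa^2.$$
The damping–dephasing part $\mathcal T$ has the dilation
$$V|0\rangle=|0\rangle e_0,\qquad V|1\rangle=|1\rangle(\gamma e_0+\delta e_1)+\kappa|0\rangle e_2,$$
with $e_0,e_1,e_2$ orthonormal. The full channel and its complement are
$$\mathcal N=(1-q)\mathcal T\oplus q\operatorname{tr},\qquad\mathcal N^c=q\,\mathrm{id}\oplus(1-q)\mathcal T^c.$$

### Positive capacity

This is the standard small-eigenvalue argument [7, 15]. On the input $\operatorname{diag}(1-\varepsilon,\varepsilon)$, the coherent information is
$$\big[(1-q)(t-\delta^2-\kappa^2)-q\big]\,\varepsilon\log(1/\varepsilon)+O(\varepsilon).$$
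It is positive for small $\varepsilon$ when $q<(1-q)r$.

### Zero capacity

*Reduction to the boundary.* Post-processing cannot increase $P$. If $r<0$, then $\mathcal T$ is a post-processing of the channel with $\gamma^2=\kappa^2=\min(g,1/2)$, which has $r=0$. If $\gamma=\kappa=0$, then $\mathcal T$ is complete dephasing and is antidegradable. Increasing $q$ is also a post-processing.

So we may assume $\gamma>0$, $r\ge0$ and $q=(1-q)r$. We show that every $O$ has a shadow. Theorem 3 then gives $P(\mathcal N)=0$.

*Reduction to the unerased block.* Deleting the blocks of $O$ between the erased and unerased sectors preserves $\mathcal N^\dagger(O)$. It can only decrease the right sides of the inequalities in (2).

Adding the same operator $I\otimes M$ to $O$ and $O'$ also preserves (2), because the cross terms agree by the first condition. So we may assume that $O$ vanishes on the erased sector:
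$$O=\sum_{i,j=0}^1|i\rangle\langle j|\otimes O_{ij}.$$

*The shadow.* Let
$$\beta=\kappa/\gamma\le1,\qquad\theta=1-\beta^2=r/\gamma^2,\qquad n=\delta e_0-\gamma e_1,\qquad E_{ij}=e_ie_j^\dagger.$$
Define $O'=L_1\oplus L_2$, where
$$L_1=\begin{pmatrix}O_{00}/t&O_{01}/\gamma\\O_{10}/\gamma&O_{11}\end{pmatrix},$$
$$L_2=\Big(\beta^2E_{00}+\frac\theta t\,nn^\dagger\Big)\otimes O_{00}+\beta E_{02}\otimes O_{01}+\beta E_{20}\otimes O_{10}+(E_{11}+E_{22})\otimes O_{11}.$$

*The means agree.* We have $n\perp\gamma e_0+\delta e_1$ and $\|n\|^2=t$. Hence
$$V^\dagger L_2V=\begin{pmatrix}(\beta^2+\theta\delta^2/t)O_{00}&\beta\kappa O_{01}\\ \beta\kappa O_{10}&\kappa^2O_{00}+(\delta^2+\kappa^2)O_{11}\end{pmatrix}.$$
It follows that
$$rL_1+V^\dagger L_2V=\begin{pmatrix}O_{00}&\gamma O_{01}\\ \gamma O_{10}&\kappa^2O_{00}+tO_{11}\end{pmatrix}=V^\dagger OV.$$
Multiplying by $1-q$ gives the first condition in (2).

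*The second moments.* The map $O\mapsto O'$ commutes with taking adjoints. So both inequalities in (2) follow once we show, for every $O$ and every vector $\omega=|0\rangle\omega_0+|1\rangle\omega_1$, that
$$r\|L_1\omega\|^2+\|L_2V\omega\|^2\le\|OV\omega\|^2.\tag{9}$$

Put $a_i=O_{i0}\omega_0$, $b_i=O_{i1}\omega_1$, $c_i=O_{i0}\omega_1$ and $z_i=a_i+\gamma b_i$. Direct substitution gives
$$\|OV\omega\|^2=\sum_{i=0}^1\big(\|z_i\|^2+\delta^2\|b_i\|^2+\kappa^2\|c_i\|^2\big),$$
$$r\|L_1\omega\|^2=\frac\theta{\gamma^2}\Big\|z_0-\frac{\delta^2}ta_0\Big\|^2+\theta\|z_1\|^2,$$
$$\|L_2V\omega\|^2=\Big\|\beta^2e_0\otimes z_0+\frac{\theta\delta}t\,n\otimes a_0\Big\|^2+\beta^2\|z_1\|^2+\delta^2\|b_1\|^2+\beta^2\kappa^2\|c_0\|^2+\kappa^2\|c_1\|^2.$$

Add the first terms of the last two lines and use $\gamma^2+\delta^2+\kappa^2=1$. The sum is
$$\Big(1+\frac{\theta\delta^2}{\gamma^2}\Big)\|z_0\|^2-\frac{2\theta\delta^2}{\gamma^2}\operatorname{Re}\langle z_0,a_0\rangle+\theta\delta^2\Big(\frac1{\gamma^2}-\frac{\kappa^2}{t^2}\Big)\|a_0\|^2.$$
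Since $z_0-a_0=\gamma b_0$, this equals
$$\|z_0\|^2+\theta\delta^2\|b_0\|^2-\frac{\theta\delta^2\kappa^2}{t^2}\|a_0\|^2.$$

The right side of (9) minus the left side is therefore
$$\beta^2\delta^2\|b_0\|^2+\theta\kappa^2\|c_0\|^2+\frac{\theta\delta^2\kappa^2}{t^2}\|a_0\|^2\ \ge\ 0.$$
This proves Theorem 2. ∎

For dephrasure, the whole newly decided region lies beyond antidegradability. The inputs $|0\rangle$ and $|1\rangle$ give root fidelity $q$ at the receiver and $(1-q)\lambda$ at the environment. Antidegradability therefore requires $q\ge\lambda/(1+\lambda)$.

## 7. Consequences and limits

The *unassisted* depolarizing threshold remains open. Noisy depolarizing channels have no vacuum, so the last part of Theorem 3 does not apply to them. Theorem 1 constrains that problem in three ways.

1. Either the unassisted threshold is $1/4$, or some qubit depolarizing channel is superactivated by a qubit erasure channel.
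2. No upper bound on $Q$ that is subadditive under tensor products and vanishes on $\mathcal E_{1/2}$ can vanish on $\mathcal D_p$ for $p<1/4$.
3. For every $p<1/4$ and every $0<\varepsilon\le1$, the flagged channel $(1-\varepsilon)\mathcal D_p\oplus\varepsilon\,\mathrm{id}$ has positive unassisted capacity. It has a vacuum and can be post-processed to $\mathcal D_p$, so Theorem 3(d) applies.

The proof of Theorem 1 gives no explicit rate. In Theorem 3, we have not bounded the reference dimension that a witness needs in general. For qubit channels, $2\times2$ matrices suffice.

## References

1. A. R. Esposito, M. Mondelli, *Tight bounds for linear and non-linear contraction of divergences via duality*, arXiv:2402.11200.
2. G. Smith, J. A. Smolin, A. Winter, *The quantum capacity with symmetric side channels*, arXiv:quant-ph/0607039.
3. G. Smith, J. Yard, *Quantum communication with zero-capacity channels*, Science 321 (2008).
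4. D. Bruß et al., *Optimal universal and state-dependent quantum cloning*, Phys. Rev. A 57 (1998).
5. R. G. Ahmed, S. Bhalerao, S. Lee, F. Leditzky, D. Leung, L. Schaeffer, G. Smith, *A depolarizing choir sings in Gaussian harmony*, arXiv:2609.39747.
6. O. Kern, J. M. Renes, *Improved one-way rates for BB84 and 6-state protocols*, Quantum Inf. Comput. 8 (2008).
7. F. Leditzky, D. Leung, G. Smith, *Dephrasure channel and superadditivity of coherent information*, arXiv:1806.08327.
8. C. Hirche, C. Rouzé, D. Stilck França, *On contraction coefficients, partial orders and approximation of capacities for quantum channels*, Quantum 6 (2022).
9. C. Zhu, X. Wang, *Quantum incapacity from observable shadows*, arXiv:2607.24693.
10. C. Hirche, *Quantum estimation, channel orders, and private capacity*, arXiv:2610.03706.
11. C. Zhu, X. Wang, *Private communication via zero-private-capacity quantum channels*, arXiv:2609.10520; Uthirakalyani G, P. Halder, D. Elkouss, *Private communication from Pauli channels with no privacy*, arXiv:2609.20133.
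12. I. Devetak, *The private classical capacity and quantum capacity of a quantum channel*, IEEE Trans. Inf. Theory 51 (2005); N. Cai, A. Winter, R. W. Yeung, *Quantum privacy and quantum wiretap channels*, Probl. Inf. Transm. 40 (2004).
13. M. Berta, M. Christandl, R. Colbeck, J. M. Renes, R. Renner, *The uncertainty principle in the presence of quantum memory*, Nature Physics 6 (2010).
14. G. O. Myhr, N. Lütkenhaus, *Spectrum conditions for symmetric extendible states*, Phys. Rev. A 79 (2009).
15. V. Siddhu, *Entropic singularities give rise to quantum transmission*, Nature Communications 12 (2021).
16. A. Lesniewski, M. B. Ruskai, *Monotone Riemannian metrics and relative entropy on noncommutative probability spaces*, J. Math. Phys. 40 (1999).
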